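\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\MME}{\mu_{\mathrm{MME}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tp}{\widetilde\pi}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{Entropy and semiconjugacy for surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a surface homeomorphism that is isotopic to a pseudo-Anosov map $f$ and has the same topological entropy. For $C^\infty$ diffeomorphisms, Carrasco, Rodriguez-Hertz, Rodriguez-Hertz and Ures proved that Handel's semiconjugacy from $g$ to $f$ has cellular fibers, and that it is a metric isomorphism over the measure of maximal entropy. We show that cellularity holds for every homeomorphism.

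We also prove that, if $g$ is Lipschitz, then almost every fiber is a point, for every ergodic measure of $f$ with positive entropy. This is optimal in the H\"older scale: in every pseudo-Anosov class the isomorphism fails for a homeomorphism that is bi-H\"older of all exponents less than one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the homeomorphisms that minimize topological entropy in a pseudo-Anosov isotopy class. Throughout, $M$ is a closed connected surface, and hyperbolic automorphisms of $\mathbb T^2$ count as pseudo-Anosov maps.

On the torus, Franks \cite{Fra70} showed that every homeomorphism $g$ isotopic to a hyperbolic automorphism $f$ admits a \emph{semiconjugacy} to $f$, meaning a continuous onto map $\pi$ with $\pi g=f\pi$. In higher genus this can fail, but one still has $\htop(g)\geq\htop(f)$ \cite[Expos\'e 10]{FLP79}. Handel \cite{Han88} obtained a semiconjugacy when equality holds, and expected its fibers to be disconnected in general.

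Carrasco, Rodriguez-Hertz, Rodriguez-Hertz and Ures \cite{CRRU26a} recently proved that, if $g$ is a $C^\infty$ diffeomorphism, the fibers are \emph{cellular}: each is a decreasing intersection of closed disks. Their argument passes through Pesin theory and a dynamical Sard lemma. Our first result removes the regularity assumption.

\begin{maintheorem}\label{thm:A}
Let $g$ be a homeomorphism of $M$ isotopic to a pseudo-Anosov map $f$, with $\htop(g)=\htop(f)$. Then there is a semiconjugacy $\pi$ from $g$ to $f$ homotopic to the identity, and all fibers of any such $\pi$ are cellular.
\end{maintheorem}

The existence of $\pi$ is Handel's theorem. We include a proof for homeomorphisms, since it follows from the same two lemmas as cellularity.

\subsection{Lifting the measure of maximal entropy}
Let $\MME$ be the measure of maximal entropy of $f$. The second theorem of \cite{CRRU26a} says that, in the $C^\infty$ case, $\MME$ has a unique invariant lift and $\pi$ is an isomorphism for it. We prove more under a much weaker hypothesis.

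\begin{maintheorem}\label{thm:B}
In the setting of Theorem \ref{thm:A}, assume that $g$ is Lipschitz. Let $\nu$ be an ergodic measure of $f$ with positive entropy. Then $\pi^{-1}(y)$ is a single point for $\nu$-almost every $y$. Hence exactly one $g$-invariant probability $\mu$ projects to $\nu$, and
\[
\pi:(M,\mu,g)\longrightarrow(M,\nu,f)
\]
is a metric isomorphism. For $\nu=\MME$, the measure $\mu$ maximizes entropy and is Bernoulli. If $g$ is a $C^1$ diffeomorphism, $\mu$ is hyperbolic.
\end{maintheorem}

Nothing is required of $g^{-1}$. Theorem \ref{thm:B} comes from a statement that involves no isotopy class.

\begin{maintheorem}\label{thm:C}
Let $g$ be a Lipschitz homeomorphism of $M$, let $f$ be a homeomorphism of a compact metric space $X$, and let $\pi:M\to X$ be a semiconjugacy with connected fibers. If $\nu$ is ergodic for $f$ and $h_\nu(f)>0$, then $\nu$-almost every fiber is a point.
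\end{maintheorem}

In view of Theorem \ref{thm:A}, one would like Theorem \ref{thm:B} to hold for all homeomorphisms. It fails as soon as the exponent drops below one.

\begin{maintheorem}\label{thm:D}
For every pseudo-Anosov map $f$ there are $g$ and $\pi$ as in Theorem \ref{thm:A} such that:
\begin{enumerate}
\item $g$ and $g^{-1}$ are $\alpha$-H\"older for every $\alpha<1$, and locally Lipschitz outside one periodic orbit;
\item $\MME$-almost every fiber of $\pi$ is a nondegenerate arc;
\item uncountably many mutually singular $g$-invariant probabilities project to $\MME$, and $\pi$ is two-to-one for each of them.
\end{enumerate}
\end{maintheorem}

\subsection{Outline of the proof}
\begin{enumerate}
\item For Theorem \ref{thm:C}, we follow $k$ nondegenerate fibers at once. At each time a fine grid joins them into a tree, which orders them, and the order nearly determines their positions in $X$. Consecutive trees cross few times, so one order can change into the next in only $C^k$ ways, rather than $k!$. The Lipschitz condition makes it rare for a fiber to re-enter the grid after being too small to meet it. This bounds $h_\nu(f)$ by a constant depending only on $M$. Passing to iterates gives $h_\nu(f)=0$. See Section \ref{sec:iso}.

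\item For Theorem \ref{thm:A}, we study paths that shadow long unstable segments of $f$. A separation argument forces all of them through translates of certain open sets. If $\pi$ does not exist, or has a disconnected fiber, then every such path contains a definite amount of extra unstable length. The gain compounds under iteration and raises the entropy. See Section \ref{sec:cell}.

\item For Theorem \ref{thm:D}, we stretch the levels of a sequence of towers into thin strips. Each stretching map is a product of a few almost Lipschitz factors, which are applied one at a time while the orbit is near a periodic point. See Section \ref{sec:example}.
\end{enumerate}

\subsection{Relation with monotone factors of smooth maps}
The closest result to Theorem \ref{thm:C} is due to Crovisier, Garc\'ia-Sassi, Lima and Tal \cite[Theorem 3.1]{CGLT26}. They assume that $g$ is a $C^{1+\alpha}$ diffeomorphism, that $\pi$ has connected fibers, and that $\mu$ is an ergodic hyperbolic measure with non-atomic projection. They conclude that almost every fiber is a point, by enclosing it in quadrilaterals made of stable and unstable manifolds. This tool is unavailable for $C^1$ or Lipschitz maps, and to our knowledge Theorem \ref{thm:C} is new already in class $C^1$. It applies in particular to the essential factors of Garc\'ia-Sassi and Tal \cite{GT26}, whenever the original homeomorphism is Lipschitz.

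It is conjectured in \cite{CRRU26a} that $\pi$ loses entropy only over periodic orbits. Theorem \ref{thm:A}, Ruelle's inequality and the theorem of \cite{CGLT26} just quoted give this for all $C^{1+\alpha}$ diffeomorphisms. For Lipschitz maps, Theorem \ref{thm:B} excludes any loss over ergodic measures of positive entropy. We do not know whether a Lipschitz or $C^1$ map can lose entropy over a non-periodic measure of zero entropy.

\subsection{Relation with one-dimensional dynamics and Denjoy--Rees examples}
Theorem \ref{thm:A} has a one-dimensional antecedent. Boyland \cite{Boy06} proved that a degree two circle map has entropy greater than $\log2$ if its semiconjugacy to angle doubling has a disconnected fiber. Our proof is set in Fathi's product of trees \cite{Fat90}. The topology of the corresponding level sets is studied in \cite{Mil24,GT26}, and an intersection number argument like that of Lemma \ref{lem:cross} appears in \cite{CRRU26a}. The role of Lemma \ref{lem:entries} resembles Blume's entropy estimate for infinite interval exchanges \cite{Blu12}.

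The scheme behind Theorem \ref{thm:D} is that of Rees \cite{Ree81}, as developed by B\'eguin, Crovisier and Le Roux \cite{BCL07}. Their work already gives continuous extensions with many lifts of a prescribed measure, and they raise the question of the regularity that the technique can reach. What we add is the H\"older estimate. Other pathologies of maps that are bi-H\"older of every exponent were found in \cite{FHT17}.

\section{Preliminaries}

We use Bowen's entropy $h(g,K)$ of a compact set $K$, defined by separated sets. For a semiconjugacy between maps of compact metric spaces,
\begin{equation}\label{eq:bowen}
\htop(g)\leq\htop(f)+\sup_y h(g,\pi^{-1}(y))
\end{equation}
by \cite[Theorem 17]{Bow71}. If $G$ is a lift of $g:M\to M$ to the universal cover $\tM$, with a deck-invariant metric, then $h(G,K)\leq\htop(g)$ for every compact $K$ \cite[Theorem 8.12]{Wal82}.

\subsection{Pseudo-Anosov maps and their leaf spaces}\label{sec:trees}
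Let $f$ be pseudo-Anosov with dilatation $\lambda$, so that $\htop(f)=\log\lambda$. We draw unstable leaves horizontally in the flat structure of $f$. The measure $\MME$ is the normalized flat area. It is Bernoulli, and a Markov partition codes it by the Parry measure of a mixing subshift of finite type \cite{FLP79}.

Let $\cT_u$ and $\cT_s$ be the completed leaf spaces of the lifted stable and unstable foliations, respectively, with projections $u:\tM\to\cT_u$ and $s:\tM\to\cT_s$. A leaf is \emph{regular} if it contains no singularity. An \emph{unstable segment} is a nondegenerate compact segment of a regular unstable leaf of $\tM$. We need the following standard facts; see \cite{FLP79,Fat90} and the account in \cite[Section 2]{CRRU26b}.
\begin{enumerate}
\item[(F1)] $\cT_u$ and $\cT_s$ are real trees. A lift $F$ of $f$ induces on them homotheties $F_u$ and $F_s$ of ratios $\lambda$ and $\lambda^{-1}$.
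\item[(F2)] With the maximum metric on the product, $\iota=(u,s)$ pulls back to a proper deck-invariant metric $D$ that defines the topology of $\tM$. Thus $\iota(\tM)$ is closed. Small balls around nonsingular points are flat squares.
\item[(F3)] The map $u$ is isometric along unstable leaves, and $s$ along stable leaves. Every nondegenerate segment of $\cT_u$ contains $u(J)$ for some unstable segment $J$. Every nondegenerate segment of $\cT_s$ has an interior point $s(\Lambda)$ with $\Lambda$ a regular unstable leaf. Such a point cuts $\cT_s$ in two components, corresponding to the two sides of the line $\Lambda$.
\item[(F4)] (Minimality.) Given an unstable segment $I_0$ and $\eps>0$, there is $L$ such that every unstable segment of length $L$ has a deck translate $I$ with $u(I)\supset u(I_0)$ and $d(s(I),s(I_0))\leq\eps$.
\end{enumerate}

Let $g$ be a homeomorphism isotopic to $f$, and let $G$ be the lift obtained from $F$ by lifting the isotopy. Since $G^{\pm1}$ is at bounded distance from $F^{\pm1}$, Fathi's limits
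\[
U=\lim_{n\to\infty}F_u^{-n}uG^n,\qquad S=\lim_{n\to\infty}F_s^{n}sG^{-n}
\]
exist uniformly. They are continuous and commute with deck transformations, hence are uniformly continuous. For some $C>0$ they satisfy
\begin{equation}\label{eq:US}
UG=F_uU,\qquad SG=F_sS,\qquad d(U,u)\leq C,\qquad d(S,s)\leq C.
\end{equation}
If $(U,S)$ takes values in $\iota(\tM)$, then $\tp=\iota^{-1}\circ(U,S)$ descends to a semiconjugacy homotopic to the identity. Conversely, for any such semiconjugacy and suitable lifts, $U=u\tp$ and $S=s\tp$ have the properties above. Replacing $(f,g)$ by $(f^{-1},g^{-1})$ exchanges $U$ and $S$.

\subsection{Pairs of trees in a surface}
A \emph{flag} of a finite graph embedded in $M$ consists of a vertex, an edge at that vertex and a side of that edge. Starting from a flag of an embedded tree, walk around the boundary of a thin neighborhood of the tree. This walk passes each edge twice. Listing the vertices by first visit gives a \emph{contour order}.

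\begin{lemma}\label{lem:perm}
There are $C_1=C_1(M)$ and, for each $k\geq1$, a set $\mathfrak S_k$ of at most $C_1^k$ permutations with the following property. Let $T,T'\subset M$ be embedded trees with at most $2k$ vertices each, equipped with contour orders. Suppose that they meet only at common vertices and at no more than $k$ other points. Then, for every set $A$ of common vertices, the permutation comparing the two orders on $A$ belongs to $\mathfrak S_k$.
\end{lemma}

\begin{proof}
We may assume $\#A\geq2$. After subdivision, $T\cup T'$ is a connected graph with at most $6k$ edges. Capping the boundary of a regular neighborhood with disks turns it into a map, that is, a cellularly embedded graph, on a closed surface of Euler characteristic at least $\chi(M)$. There are finitely many such surfaces. On each of them, orientable or not, the number of maps with $e$ edges and a marked flag is at most exponential in $e$ \cite{BC86}.

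The permutation is determined by this map, the set of edges that belong to $T$, the set $A$, and the two starting flags. The number of choices for these data is at most exponential in $k$.
\end{proof}

\section{Almost every fiber is a point}\label{sec:iso}

In this section we prove Theorem \ref{thm:C}. Give $M$ a metric of constant curvature, and let $K\geq1$ be a Lipschitz constant for $g$. Put $\ell(y)=\diam\pi^{-1}(y)$. This function is upper semicontinuous. Since $f$ is invertible, $g$ maps fibers onto fibers, so $\ell(fy)\leq K\ell(y)$.

\subsection{Grids and entrance times}
The Lipschitz condition is used only in the next two lemmas.

\begin{lemma}\label{lem:grids}
There is $C_2=C_2(M)$ such that, for all small $\delta$, there are connected finite graphs $\Gamma_0,\Gamma_1,\ldots\subset M$ satisfying:
\begin{enumerate}
\item $\Gamma_t$ has at most $C_2\delta^{-2}$ vertices, and its edges have diameter at most $3\delta$;
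\item $\Gamma_t$ meets every connected set of diameter greater than $3\delta$;
\item $\#(\Gamma_{t+1}\cap g\Gamma_t)\leq C_2K\delta^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $\delta$-separated set. Each $\Gamma_t$ will be a union of circles centered at its $O(\delta^{-2})$ points, with radii in $[\delta,3\delta/2]$. The corresponding open balls cover $M$ and none contains another. So the union is connected and satisfies (2). Each circle meets boundedly many others, each in at most two points. This gives (1), and the total length is $O(\delta^{-1})$.

Suppose that $\Gamma_t$ has been chosen. The length of $g\Gamma_t$ is $O(K\delta^{-1})$. For each center $a$, the coarea inequality bounds $\int\#(g\Gamma_t\cap\partial B(a,r))\,dr$ by this length. Hence some radius in $[\delta,3\delta/2]$ gives $O(K\delta^{-2})$ intersection points. These radii define $\Gamma_{t+1}$.
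\end{proof}

\begin{lemma}\label{lem:entries}
Let $p(\delta)=\nu\{y:\ell(y)\leq3\delta<\ell(fy)\}$. Then
\[
\liminf_{\delta\to0}\,p(\delta)\log(1/\delta)=0.
\]
\end{lemma}

\begin{proof}
A point $y$ contributes to $p(\delta)$ only when $\ell(y)\leq3\delta<K\ell(y)$. By Fubini's theorem, $\int_0^\infty p(\delta)\,d\delta/\delta\leq\log K$. On the other hand, $\int_0^{1/2}d\delta/(\delta\log(1/\delta))$ diverges.
\end{proof}

\subsection{An entropy bound independent of the map}

\begin{proposition}\label{prop:bound}
If $\nu$ is ergodic and $\ell>0$ almost everywhere, then
\[
h_\nu(f)\leq\log(4C_1)+10.
\]
\end{proposition}

\begin{proof}
It suffices to bound $h_\nu(f,\xi)$ for a finite partition $\xi$ of $X$ with null boundaries. We may assume that $h_\nu(f,\xi)>0$.

\smallskip\noindent\emph{Step 1: constants.}
Fix $\eps\in(0,1)$ with $\eps\log\#\xi\leq1$. Let $Z$ be the set of points within distance $\eta$ of an element of $\xi$ other than their own, where $\eta>0$ is so small that $\nu(Z)<\eps$. Put $Y=\{\ell>3\delta\}$ and $k=\lceil\delta^{-5}\rceil$. By Lemma \ref{lem:entries}, we can choose $\delta$ small with
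\[
p(\delta)\log k<1,\qquad\nu(Y)>1-\eps,\qquad 1+C_2\delta^{-2}\leq\eps k,\qquad C_2K\delta^{-4}\leq k,
\]
and such that $\pi$ maps sets of diameter at most $3\delta$ to sets of diameter less than $\eta/3$.

Call $y$ \emph{$n$-good} if its orbit during the times $0\leq t<n$ is in $Z\cup(X\setminus Y)$ at most $2\eps n$ times, and passes from $X\setminus Y$ to $Y$ at most $n/\log k$ times. By Birkhoff's theorem the measure of the $n$-good points tends to one. Let $N_n$ be the number of names $(\xi(f^ty))_{0\leq t<n}$ of these points. The Shannon--McMillan--Breiman theorem gives
\begin{equation}\label{eq:smb}
\liminf_{n\to\infty}\frac1n\log N_n\geq h_\nu(f,\xi).
\end{equation}
We will count ordered $k$-tuples of distinct names. Fix such a tuple, and represent it by $n$-good points $y^1,\dots,y^k$.

\smallskip\noindent\emph{Step 2: trees.}
The fibers over the $y^j$ are disjoint continua. Choose disjoint connected open neighborhoods of them, so small that $\pi g^t$ maps the $j$th one into $B(f^ty^j,\eta/3)$ for $0\leq t<n$. A finite subset of a connected open set lies in a closed disk inside that set. So the $j$th neighborhood contains a closed disk $\Delta^j$ with
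\[
\diam g^t\Delta^j\geq\ell(f^ty^j),\qquad 0\leq t<n.
\]
Collapse each $\Delta^j$ to a point $z_j$. The quotient surface $\Sigma$ is homeomorphic to $M$.

Let $\Gamma_t'=g^{-t}\Gamma_t$. We define a tree $T_t$ in the image of $\Gamma'_t$ in $\Sigma$. Its vertices are the $z_j$ for which $\Delta^j$ meets $\Gamma_t'$, together with the vertices of $\Gamma'_t$ outside the disks. Removing all disks and vertices from $\Gamma'_t$ leaves a family of disjoint open arcs. Since $\Gamma_t'$ is connected, those arcs that join two different vertices of our list connect the whole list. Choose a spanning tree $T_t$ made of such arcs, and a contour order on it.

The tree $T_t$ has at most $2k$ vertices. By Lemma \ref{lem:grids}(3), $T_t$ and $T_{t+1}$ meet in at most $k$ points other than common vertices $z_j$. So Lemma \ref{lem:perm} applies to them.

\smallskip\noindent\emph{Step 3: counting orders.}
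Let $A_t=\{j:f^ty^j\in Y\}$. By Lemma \ref{lem:grids}(2), $z_j$ is a vertex of $T_t$ for every $j\in A_t$. The contour order therefore induces an order $\prec_t$ on $A_t$.

There are at most $2^{kn}$ sequences $(A_t)$, and at most $k!$ orders $\prec_0$. Given the sets and $\prec_t$, there are at most $C_1^k$ choices for the restriction of $\prec_{t+1}$ to $A_t\cap A_{t+1}$. Each element of $A_{t+1}\setminus A_t$ can then be inserted in at most $k$ ways. As the points are $n$-good, the total number of insertions is at most $kn/\log k$. Thus the number of possible sequences $(A_t,\prec_t)_{0\leq t<n}$ is at most
\begin{equation}\label{eq:orders}
k!\,(2eC_1)^{kn}.
\end{equation}

\smallskip\noindent\emph{Step 4: recovering the names.}
Attach to the vertex $z_j$ of $T_t$ the point $f^ty^j\in X$, and to any other vertex $v$ the point $\pi g^t(v)$. Color each vertex by the element of $\xi$ containing its point. Points attached to adjacent vertices are less than $\eta$ apart. Root the tree, and associate to each edge its endpoint farther from the root. This shows that at most
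\[
b_t=\eps k+\#\{j:f^ty^j\in Z\}
\]
edges have endpoints of different colors. Hence the color changes at most $2b_t$ times along the contour, and so also along $(A_t,\prec_t)$.

Given $(A_t,\prec_t)$, all the symbols $\xi(f^ty^j)$, $1\leq j\leq k$, are determined by the positions of these changes and a list of at most $2b_t+1+(k-\#A_t)$ colors. The positions can be chosen in at most $2^k$ ways. Since the points are $n$-good, the lists have total length at most $9\eps kn$. So each sequence $(A_t,\prec_t)$ is compatible with at most $2^{kn}(\#\xi)^{9\eps kn}\leq(2e^9)^{kn}$ tuples of names.

Together with \eqref{eq:orders}, this gives, for large $n$,
\[
(N_n-k)^k\leq k!\,(4e^{10}C_1)^{kn}.
\]
Let $n\to\infty$ with $k$ fixed, and apply \eqref{eq:smb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The set $\{\ell>0\}$ is invariant. If it is not null, it has full measure. For $m\geq1$, the finitely many ergodic components of $\nu$ under $f^m$ all have entropy $mh_\nu(f)$. Proposition \ref{prop:bound}, applied to $g^m$ and one of these components, gives $mh_\nu(f)\leq\log(4C_1)+10$. This is false for large $m$.
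\end{proof}

\section{Cellularity of the fibers}\label{sec:cell}

We return to a homeomorphism $g$ isotopic to a pseudo-Anosov map $f$, with the notation of Section \ref{sec:trees}. We first give a criterion for $\htop(g)>\log\lambda$. Then we verify it in each of the two ways in which Theorem \ref{thm:A} could fail.

\subsection{Paths that follow unstable segments}

\begin{definition}
A path $\gamma$ in $\tM$ \emph{$\eps$-follows} an unstable segment $I$ if $S(\gamma)$ lies within distance $\eps$ of the point $s(I)$, and $U\circ\gamma$ joins the two endpoints of $u(I)$ without meeting them at intermediate times.
\end{definition}

If $\gamma$ $\eps$-follows $I$, then $G\gamma$ $(\eps/\lambda)$-follows $FI$. Because $\cT_u$ is a tree, we also have the following.
\begin{enumerate}
\item[(P1)] A connected subset of $\cT_u$ contains the segment between any two of its points. If $U(\gamma)\supset u(J)$ and $S(\gamma)$ is within $\eps$ of $s(J)$, then a subpath of $\gamma$ $\eps$-follows $J$.
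\item[(P2)] If $\gamma$ follows $J$, then $U(\gamma)$ lies in the closure of the component of $\cT_u\setminus\partial u(J)$ containing the interior of $u(J)$. So if $\gamma,\gamma'$ follow $J,J'$, and $u(J),u(J')$ are disjoint parts of one segment, then
\[
d(U(\gamma),U(\gamma'))\geq d(u(J),u(J')).
\]
\end{enumerate}
By uniform continuity of $U$, a positive lower bound for $d(U(\gamma),U(\gamma'))$ gives one for $D(\gamma,\gamma')$.

\begin{lemma}[Extra length gives extra entropy]\label{lem:gain}
Suppose that there are positive constants $L,\eps,E,\delta,\rho$ with the following property. Every path that $\eps$-follows a segment of length $L$ contains a family of at most four subpaths, at mutual distance at least $\rho$, which $E$-follow segments of total length at least $L+\delta$. Then $\htop(g)>\log\lambda$.
\end{lemma}

\begin{proof}
Call a path \emph{standard} if it $\eps$-follows a segment of length $L$. Standard paths exist: take a path on which $U$ is not constant, use (F3) and (P1) to find a subpath that follows some segment, iterate, and cut.

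Choose $m$ such that $\lambda^{-m}E\leq\eps$ and
\[
q=\left\lceil\lambda^m\frac{L+\delta}{L+\delta/2}-4\right\rceil>\lambda^m.
\]
Let $\gamma$ be standard. The $G^m$-images of its given subpaths $\eps$-follow segments of total length at least $\lambda^m(L+\delta)$. Inside these we can place $q$ segments of length $L$, leaving gaps $\delta/2$. By (P1), $\gamma$ has $q$ subpaths whose $G^m$-images are standard. Two of them are either $\rho$ apart at time $0$, or, by (P2), have $U$-images $\delta/2$ apart at time $m$.

Repeating this $n$ times gives $q^n$ points of $\gamma$ that are $(nm+1,\rho')$-separated, where $\rho'>0$ does not depend on $n$. Therefore $\htop(g)\geq h(G,\gamma)\geq\frac1m\log q>\log\lambda$.
\end{proof}

\begin{lemma}[Forced crossing]\label{lem:cross}
Let $W\subset\tM$ be open and connected, and let $\Lambda$ be a regular unstable leaf. Suppose that $S(W)$ meets both components $\cT_\pm$ of $\cT_s\setminus\{c\}$, where $c=s(\Lambda)$. Then there are $\eps_0>0$ and a segment $I_0\subset\Lambda$ such that every path that $\eps_0$-follows $I_0$ meets $W$.
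\end{lemma}

\begin{proof}
Pick $x_\pm\in W$ with $S(x_\pm)\in\cT_\pm$, and put $c_n=F_s^{-n}c$. By \eqref{eq:US}, for large $n$ the point $s(G^{-n}x_\pm)$ lies in $F_s^{-n}\cT_\pm$, at distance greater than $2C$ from $c_n$. Fix such an $n$. By (F3), there is a ray $r_\pm$ in the stable leaf of $G^{-n}x_\pm$, starting at that point, along which $d(s(\cdot),c_n)$ increases to infinity. On $r_\pm$ the map $U$ is bounded, and $S$ stays in $F_s^{-n}\cT_\pm$ at distance at least $C$ from $c_n$.

Join the rays $G^nr_-$ and $G^nr_+$ by a path in $W$ from $x_-$ to $x_+$. We obtain a proper path $\sigma:\mathbb R\to\tM$ on which $u$ is bounded, and whose two ends lie on opposite sides of $\Lambda$. Outside $W$, it satisfies $d(S(\cdot),c)\geq\lambda^{-n}C$. Take $\eps_0<\min\{1,\lambda^{-n}C\}$.

By cocompactness there is $C'$ such that points at distance at most $C+1$ are joined by a path of diameter at most $C'$. Choose $I_0\subset\Lambda$ containing all points of $\Lambda$ whose $u$-image is within $C'+1$ of $u(\sigma)$. The mod $2$ intersection number of $I_0$ with $\sigma$ is one. Since $\tM$ is a plane, $\sigma$ separates the endpoints of $I_0$.

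Now let $\gamma$ $\eps_0$-follow $I_0$. Its endpoints are within $C+1$ of those of $I_0$, so they can be joined to them without meeting $\sigma$. Hence $\gamma$ meets $\sigma$. By the choice of $\eps_0$, it does so in $W$.
\end{proof}

The conclusion persists when $I_0$ is enlarged or $\eps_0$ is reduced. We always use it together with (F4), as follows. Put $\eps=\eps_0/2$ and take $L$ from (F4). Let $\gamma$ $\eps$-follow a segment $I$ of length $L$. After a deck transformation,
\begin{equation}\label{eq:position}
u(I)\supset u(I_0),\qquad S(\gamma)\subset\overline B(c,\eps_0),\qquad\gamma\cap W\neq\varnothing.
\end{equation}

\subsection{Existence of the semiconjugacy}

\begin{proposition}[Handel]\label{prop:handel}
If $\htop(g)=\log\lambda$, then $(U,S)$ takes values in $\iota(\tM)$.
\end{proposition}

\begin{proof}
Suppose that some value lies outside $\iota(\tM)$. The corresponding level set is compact, so it contains a point $x$ at which $(U,S)$ is not locally constant. Passing to inverses if necessary, assume that $S$ is not locally constant at $x$.

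Choose $\delta>0$ with $d((U,S)(x),\iota(\tM))>3\delta$, and a connected open neighborhood $W$ of $x$ whose image lies in the $\delta$-ball around $(U,S)(x)$. By (F3), some regular leaf $\Lambda$ satisfies the hypothesis of Lemma \ref{lem:cross}. As $d(S(x),c)<\delta$, the point $U(x)$ is more than $3\delta$ away from the line $u(\Lambda)$. Let $w$ be its projection to that line. Choose an unstable segment $J$, of length $|J|\leq\delta$, with $u(J)$ contained in $[w,U(x)]$ and at distance at least $\delta$ from both ends. Enlarge $I_0$ so that $u(I_0)$ contains the $\delta$-neighborhood of $w$ in $u(\Lambda)$.

Let $\gamma$ and $I$ be as in \eqref{eq:position}. Then $U(\gamma)$ contains $w$ and a point within $\delta$ of $U(x)$, so it contains $u(J)$. Thus a subpath $E$-follows $J$, with $E=\eps_0+d(c,s(J))$. Remove from $I$ the interval of length $|J|/2$ centered at the point over $w$. Two more subpaths follow the two remaining segments.

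The $u$-images of the three segments lie on three different legs of a tripod centered at $w$, at distance at least $|J|/4$ from $w$. By (P2) the three subpaths are uniformly far apart. The total length is $L+|J|/2$, so Lemma \ref{lem:gain} gives $\htop(g)>\log\lambda$, a contradiction.
\end{proof}

\subsection{Connectedness of the fibers}
Let $\pi$ be any semiconjugacy homotopic to the identity, and write $U=u\tp$ and $S=s\tp$. The map $\tp$ is proper and has mod $2$ degree one.

\begin{proposition}\label{prop:connected}
If some fiber of $\tp$ is disconnected, then $\htop(g)>\log\lambda$.
\end{proposition}

\begin{proof}
For a small open disk $B$ around the image of that fiber, $\tp^{-1}(B)$ is disconnected. One of its components, $V_1$, has odd degree over $B$. Let $V_2$ be another one. Since $\tp(\partial V_2)\subset\partial B$, the connected set $\tp(V_2)$ is not a point, and so is uncountable. Hence there is $x\in V_2$ such that $\tp(x)$ is nonsingular and $\tp$ is not locally constant at $x$. Passing to inverses if necessary, assume that $S$ is not locally constant at $x$.

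Use flat coordinates centered at $\tp(x)$. Choose $\delta$ so that the closed $3\delta$-ball is a flat square inside $B$, and put
\[
R=[-2\delta,2\delta]^2,\qquad R'=(-\delta,\delta)^2.
\]
The sets $K_1=\tp^{-1}(R)\cap V_1$ and $K_2=\tp^{-1}(R)\setminus V_1$ are compact and disjoint. Let $W_2\subset K_2$ be the component of $\tp^{-1}(R')$ containing $x$. Let $W_1\subset K_1$ be a component of $\tp^{-1}(R')$ with odd degree, so that $\tp(W_1)=R'$.

Choose a regular leaf $\Lambda$ with $c=s(\Lambda)$ interior to the interval $S(W_2)$. Lemma \ref{lem:cross} applies to both $W_1$ and $W_2$ with this leaf. Take a common $\eps_0<\delta$, and a common $I_0$ that crosses the whole $3\delta$-ball. Let $\gamma$ and $I$ be as in \eqref{eq:position}, so that $\gamma$ meets both $W_1$ and $W_2$. The bound on $S(\gamma)$ prevents $\tp(\gamma)$ from touching the horizontal sides of $R$.

Let $J_0\subset I$ be the segment with $u(J_0)=u(R)$, and let $\gamma_0$ be a subpath following it. By (F2), $\tp(\gamma_0)$ starts on a vertical side of $R$. By (P2), it cannot leave $R$ through a vertical side. So $\gamma_0$ lies in one of the sets $K_i$. Let $K_j$ be the other one.

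Start from a point of $\gamma\cap W_j$ and move along $\gamma$ until the $\tp$-image first reaches a vertical side of $R$. This piece lies in $K_j$. Its horizontal coordinate covers $[\delta,2\delta]$ or $[-2\delta,-\delta]$. Hence it contains a subpath $\gamma_1$ that follows a segment of length $\delta$ inside $J_0$.

Finally, shorten each component of $I\setminus J_0$ by $\delta/4$ at its inner end, and take subpaths $\gamma_2,\gamma_3$ following the results. The paths $\gamma_0$ and $\gamma_1$ are at least $D(K_1,K_2)$ apart. All other pairs have $U$-images at least $\delta/4$ apart. The four segments have total length $L+\delta/2$, so Lemma \ref{lem:gain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:handel} gives $\pi$. By Proposition \ref{prop:connected}, the fibers of $\tp$ are continua. Since $\tp$ is closed and onto, preimages of connected sets are connected. In particular the complement $\tp^{-1}(\tM\setminus\{y\})$ of a fiber is connected. A continuum that does not separate the plane is cellular. The nontrivial deck translates of a fiber are disjoint from it, so sufficiently small disks around it embed in $M$. Thus the fibers of $\pi$ are cellular.
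\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorems \ref{thm:A} and \ref{thm:C}, the invariant Borel set of points with a single preimage has full $\nu$-measure. The inverse of $\pi$ is continuous on this set. So $\nu$ has a unique lift, and $\pi$ is an isomorphism for it. Entropy and the Bernoulli property are preserved by isomorphisms. In the $C^1$ case, Ruelle's inequality \cite{Rue78} for $g$ and $g^{-1}$ gives hyperbolicity.
\end{proof}

\section{A H\"older counterexample}\label{sec:example}

We now prove Theorem \ref{thm:D}. We work in the flat metric, for which $f^{\pm1}$ is $\lambda$-Lipschitz. Rescaling angles at the cone points shows that this metric is bi-Lipschitz equivalent to a Riemannian one, by a homeomorphism isotopic to the identity. Rectangles have horizontal and vertical sides. Write $\nu=\MME$.

The construction has one stage for each $k\geq k_0$, where $k_0$ is large. Asymptotic notation refers to $k\to\infty$, uniformly in all other choices. Put
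\[
n_k=\lfloor k^{7/4}\rfloor,\qquad H_k=\lceil k^3e^{2k^2}\rceil,\qquad a_k=e^{3k^2},\qquad d_k=4\lambda^{H_k+1}e^{-a_k}.
\]
Then $H_k=o(a_k)$, $a_{k+1}=e^{6k+3}a_k$ and $d_k=e^{-(1-o(1))a_k}$.

\subsection{The towers}
Fix a nonsingular periodic point $p$. Let $Z_k$ be the closed square of side $e^{-k^2}$ centered at $p$, and let
\[
V_k=\bigcup_{|i|\leq n_k}f^iZ_k.
\]
If $j=O(k^{3/4})$ is a multiple of the period of $p$, then $f^jZ_{k+1}\subset Z_k$. Since $n_{k+1}-n_k=O(k^{3/4})$, it follows that $V_{k+1}\subset V_k$. These sets shrink to the orbit of $p$.

Divide $Z_k$ into congruent squares of side between $e^{-a_k}$ and $2e^{-a_k}$. For such a square $R$, let $R'$ be the concentric square scaled by $1-2^{-k}$. We define the tiles and levels of stage $k$ by induction on $k$. Retain $R$ if there is $h$, with $2n_k<h\leq H_k$, such that $f^{h+1}R\subset Z_k$ and the rectangles $fR,\dots,f^hR$ are disjoint from $Z_k$, from $V_{k+1}$, and from the boundaries of all earlier tiles and levels.

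These rectangles are the \emph{tiles} of the \emph{column} of $R$, and $fR',\dots,f^hR'$ are its \emph{levels}. The first $n_k$ and the last $n_k$ tiles are \emph{end} tiles. The other tiles and their levels are called \emph{middle}. Tiles of stage $k$ have diameter at most $d_k$.

\begin{lemma}\label{lem:towers}
The towers have the following properties.
\begin{enumerate}
\item Tiles of one stage have disjoint interiors. A tile is either disjoint from, or interior to, each tile or level of an earlier stage.
\item End tiles of stage $k$ lie in $V_k$, which meets no earlier tile.
\item If a tile $P$ of stage $k+1$ lies in a level $f^iR'$ of stage $k$, then $f^{j-i}P$ is a tile of stage $k+1$ for all $1\leq j\leq h$.
\item Almost every point lies in a middle level of stage $k$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from the definition, because columns are excursions outside $Z_k$ and the $V_k$ are nested. In (3), $P$ misses $V_{k+1}$, so it is a middle tile and $f^{\pm1}P$ are tiles. Continue along the column.

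For (4), observe that $y$ lies in a middle tile of stage $k$ provided that:
\begin{enumerate}
\item[(a)] $y\notin V_k$;
\item[(b)] its orbit visits $Z_k$ within $H_k/2$ steps, both forward and backward;
\item[(c)] for $|i|\leq H_k$, the point $f^iy$ is more than $d_k$ away from $V_{k+1}$, from $\partial Z_k$, and from the boundaries of earlier tiles and levels.
\end{enumerate}
Condition (a) fails with probability $O(n_ke^{-2k^2})$. The square $Z_k$ contains a Markov cylinder of length $O(k^2)$ and measure at least a constant times $e^{-2k^2}$. Divide $H_k/2$ steps into windows of length $O(k^2)$. In each window the cylinder occurs with conditional probability at least a constant times $e^{-2k^2}$, given the previous windows. So (b) fails with probability exponentially small in $k$.

There are at most $e^{3a_{k-1}}$ earlier tiles. Hence (c) fails with probability
\[
O\bigl(H_k\,\nu(V_{k+1})+H_k\,d_k\,e^{3a_{k-1}}\bigr)=O(k^5e^{-4k}).
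\]
Levels fill a fraction $(1-2^{-k})^2$ of their tiles. All the errors are summable, and the Borel--Cantelli lemma gives (4).
\end{proof}

\subsection{Stretching in small steps}
We use one elementary construction repeatedly. Let $R_1,R_2$ be rectangles inside a rectangle $R_0$. Suppose that their sides, and their distances to $\partial R_0$, are at least $\sigma\diam R_0$. Then there is a homeomorphism of $R_0$, fixing the boundary, which maps $R_1$ onto $R_2$ by a diagonal affine map and has bi-Lipschitz constant $O(\sigma^{-2})$. To obtain it, divide each annulus $R_0\setminus R_i$ into eight triangles and interpolate affinely.

Fix a column of stage $k$, with base $R$. By Lemma \ref{lem:towers}(3), the tiles and levels of stage $k+1$ that lie in $f^iR'$ pull back to a family in $R'$ that does not depend on $i$. Call them \emph{subtiles} and \emph{sublevels}.

\begin{lemma}\label{lem:stretch}
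There is a homeomorphism $N$, supported in $R'$ and with bi-Lipschitz constant $e^{O(a_{k+1})}$, which maps each sublevel by a diagonal affine map onto a rectangle of relative width $1-2^{-k}$ and relative height at most $1/2$ in $R'$.
\end{lemma}

\begin{proof}
Rescale $R'$ to the unit square and put $\rho=e^{-2a_{k+1}}$. The sides of the sublevels, and their margins in the subtiles, are at least $\rho$. There are at most $\rho^{-2}$ sublevels. We can therefore choose, one at a time, a point in the central half of each sublevel so that the heights of these points differ by at least $\rho^4$.

Working inside each subtile, map the sublevel onto the square of side $\rho^5$ centered at its chosen point. The horizontal strips of height $\rho^4$ centered at these points have disjoint interiors. Working inside each strip, map the small square onto the centered rectangle of width $1-2^{-k}$ and height $\rho^5$. Both steps have bi-Lipschitz constant $\rho^{-O(1)}$.
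\end{proof}

Say that a homeomorphism is \emph{$\eps$-mild} if it is supported in a rectangle $P$ and has bi-Lipschitz constant at most $(\diam P)^{-\eps}$.

\begin{lemma}[Fragmentation]\label{lem:frag}
We can write $N=\phi_r\cdots\phi_1$, with $r=O(k^{3/2})$ and each $\phi_j$ supported in $R$. For $0\leq i\leq H_k$, the conjugate $f^i\phi_jf^{-i}$ is $o(1)$-mild and has bi-Lipschitz constant $e^{O(ka_{k+1})}$.
\end{lemma}

\begin{proof}
Put $b_j=(1+k^{-1/2})^ja_k$ and $t_j=e^{a_k-b_j}$. Let $m$ be the least integer with $b_m\geq ka_{k+1}$. Then $m=O(k^{3/2})$ and $b_m\leq2ka_{k+1}$.

Scale about the center of $R$. For $0\leq j<m$, let $\beta_j$ be supported in $t_jR$ and map $t_jR'$ homothetically onto $t_{j+1}R'$. Its support has diameter $O(e^{-b_j})$, and its bi-Lipschitz constant is $O(4^ke^{2k^{-1/2}b_j})=e^{o(b_j)}$.

The map $\theta=\beta_{m-1}\cdots\beta_0$ is a homothety on $R'$. So $\theta N\theta^{-1}$ is supported in a square of diameter $O(e^{-b_m})$, and has the same bi-Lipschitz constant as $N$, namely $e^{o(b_m)}$. The factorization is
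\[
N=\beta_0^{-1}\cdots\beta_{m-1}^{-1}\,(\theta N\theta^{-1})\,\beta_{m-1}\cdots\beta_0.
\]
Conjugating by $f^i$ multiplies diameters and Lipschitz constants by at most $\lambda^{2H_k}=e^{o(a_k)}$, which does not affect these estimates.
\end{proof}

Since $r+1\leq n_k$, we can switch $N$ on and off within the end tiles. Define $N^{(1)}=\Id$ and $N^{(i+1)}=\phi_i\cdots\phi_1$ for $i\leq r$. Put $N^{(h+1-i)}=N^{(i)}$ for $i\leq r+1$, and $N^{(i)}=N$ for the remaining indices. Let $N_k$ equal $f^iN^{(i)}f^{-i}$ on the tile $f^iR$, for every column of stage $k$, and the identity elsewhere. Thus $N_k$ is supported in the middle levels and the end tiles.

The map $\tau_k=f^{-1}N_kfN_k^{-1}$ is supported in the end tiles of stage $k$. On each of them it is the identity or a single conjugate $f^i\phi_j^{\pm1}f^{-i}$.

\subsection{The homeomorphism and its fibers}
Let $\Psi_k=N_{k_0}\cdots N_k$, with $\Psi_{k_0-1}=\Id$. Lemma \ref{lem:frag} gives $\log\Lip\Psi_{k-1}=O(k^{7/2}a_k)$, and hence
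\begin{equation}\label{eq:lip}
d_{k+1}\Lip\Psi_{k-1}\longrightarrow0.
\end{equation}
By Lemma \ref{lem:towers}(2), $\Psi_{k-1}$ commutes with $\tau_j$ for $j\geq k$, since their supports are disjoint. It follows by induction that
\[
\Psi_kf\Psi_k^{-1}=f\tau_{k_0}\cdots\tau_k.
\]
All the end tiles have disjoint interiors, and their diameters tend to zero. So $\tau=\prod_k\tau_k$ is a homeomorphism, isotopic to the identity by Alexander's trick. Define
\[
g=f\tau,\qquad\pi=\lim_{k\to\infty}\Psi_k^{-1}.
\]
The limit is uniform because $\sum d_k<\infty$. Thus $\pi$ is onto and homotopic to the identity, and $\pi g=f\pi$.

\begin{lemma}\label{lem:holder}
The maps $g^{\pm1}$ are $\alpha$-H\"older for every $\alpha<1$, and locally Lipschitz outside the orbit of $p$.
\end{lemma}

\begin{proof}
The second assertion holds because $\tau_k$ is supported in $V_k$. The map $\tau^{\pm1}$ is a product of mild maps, supported in rectangles $P$ with disjoint interiors. By Lemma \ref{lem:frag}, their Lipschitz constants are at most $C_\alpha(\diam P)^{\alpha-1}$. So they are uniformly $\alpha$-H\"older on their rectangles. Given two points not in the same rectangle, cut a shortest path between them where it leaves the rectangle of the first point and where it enters that of the second. The cut points are fixed by $\tau$, and the H\"older estimate follows from the triangle inequality.
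\end{proof}

\begin{lemma}\label{lem:fibers}
There is a sequence $\eps_k\to0$ with the following properties.
\begin{enumerate}
\item If $y$ is not in a middle level of stage $k$, then $\diam\pi^{-1}(y)\leq\eps_k$.
\item If $y$ is in a middle level $L_j$ of stage $j$ for every $j\geq k$, then $\pi^{-1}(y)=\Psi_{k-1}(I_k(y))$, where $I_k(y)\subset L_k$ is a nondegenerate horizontal segment. Moreover, $N_k$ maps $I_{k+1}(y)$ affinely onto $I_k(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_k=\pi\Psi_{k-1}=\lim_jN_j^{-1}\cdots N_k^{-1}$. It moves points by at most $2d_k$, and
\[
\pi^{-1}(y)=\Psi_{k-1}(\pi_k^{-1}(y)),\qquad\pi_k^{-1}(y)=N_k(\pi_{k+1}^{-1}(y)).
\]
Let $P$ be a tile of stage at most $k$, or a middle level of stage $k$. By Lemma \ref{lem:towers}(1), all $N_j$ with $j\geq k$ preserve $P$. Hence $\pi_k$ maps each of $P$ and $M\setminus\operatorname{int}P$ into itself.

For (1), suppose first that $y$ is in an end tile of stage $k$. Then $y$ is in no earlier tile, so $\pi_k^{-1}(y)$ meets no earlier tile and is fixed by $\Psi_{k-1}$. The fiber has diameter at most $4d_k$. Otherwise $y$ is in neither a middle level nor an end tile of stage $k$, and the same holds for every point of $\pi_k^{-1}(y)$. Then $\pi_k^{-1}(y)=\pi_{k+1}^{-1}(y)$, so the fiber has diameter at most $4d_{k+1}\Lip\Psi_{k-1}$. Now use \eqref{eq:lip}.

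For (2), we have $L_{j+1}\subset\operatorname{int}L_j$, and therefore $\pi_j^{-1}(y)\subset L_j$. Since also $\pi_j(L_j)\subset L_j$ and $\bigcap L_j=\{y\}$, we get
\[
\pi_k^{-1}(y)=\bigcap_{j>k}N_k\cdots N_{j-1}(L_j).
\]
By Lemma \ref{lem:stretch}, these are nested rectangles. Their heights tend to zero, and their relative widths in $L_k$ are at least $\prod_{j\geq k}(1-2^{-j})>0$. The last assertion holds because $N_k$ is affine on $L_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Lemma \ref{lem:holder} gives (1). Lemmas \ref{lem:towers}(4) and \ref{lem:fibers} give (2), and show that every fiber is a point or an arc.

We next check the entropy. Fix $\eps>0$, and take $k$ with $\eps_j\leq\eps$ for all $j\geq k$. A fiber of diameter greater than $\eps$ is the image of a short horizontal segment under the fixed map $\Psi_{k-1}$. So every fiber can be cut, at no more than $c(\eps)$ points, into arcs of diameter at most $\eps$. Pull back the cut points of $n$ successive fibers. This divides the first fiber into at most $nc(\eps)+1$ arcs that have diameter at most $\eps$ for $n$ steps. Thus $h(g,\pi^{-1}(y))=0$ for every $y$. By \eqref{eq:bowen}, and since $f$ is a factor of $g$, we obtain $\htop(g)=\htop(f)$.

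Finally, Lemma \ref{lem:fibers}(2) gives each nondegenerate fiber an affine structure that does not depend on $k$. We have
\[
\Psi_{k-1}^{-1}g\Psi_{k-1}=f\prod_{j\geq k}\tau_j,
\]
and this map equals $f$ on the middle levels of stage $k$. So $g$ is affine from fiber to fiber. For $0\leq t<1/2$, let $x_t(y)$ and $x_{1-t}(y)$ be the two points of $\pi^{-1}(y)$ at relative distance $t$ from its ends. The measures
\[
\mu_t=\frac12\int\bigl(\delta_{x_t(y)}+\delta_{x_{1-t}(y)}\bigr)\,d\nu(y)
\]
are $g$-invariant and mutually singular, they project to $\nu$, and $\pi$ is two-to-one for each of them. This proves (3).
\end{proof}

\begin{thebibliography}{CRRU26b}

\bibitem[BC86]{BC86} E. A. Bender and E. R. Canfield, \emph{The asymptotic number of rooted maps on a surface}, J. Combin. Theory Ser. A 43 (1986), 244--257.

\bibitem[BCL07]{BCL07} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 251--308.

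\bibitem[Blu12]{Blu12} F. Blume, \emph{An entropy estimate for infinite interval exchange transformations}, Math. Z. 272 (2012), 17--29.

\bibitem[Bow71]{Bow71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem[Boy06]{Boy06} P. Boyland, \emph{Semiconjugacies to angle-doubling}, Proc. Amer. Math. Soc. 134 (2006), 1299--1307.

\bibitem[CGLT26]{CGLT26} S. Crovisier, A. Garc\'ia-Sassi, Y. Lima and F. Tal, \emph{Measures of maximal entropy for monotone factors of smooth surface diffeomorphisms}, arXiv:2611.07236.

\bibitem[CRRU26a]{CRRU26a} P. D. Carrasco, F. Rodriguez-Hertz, J. Rodriguez-Hertz and R. Ures, \emph{Entropy and semiconjugacy on surfaces}, arXiv:2609.03390.

\bibitem[CRRU26b]{CRRU26b} P. D. Carrasco, F. Rodriguez-Hertz, J. Rodriguez-Hertz and R. Ures, \emph{Entropy and periodic points in pseudo-Anosov isotopy classes}, arXiv:2610.26230.

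\bibitem[Fat90]{Fat90} A. Fathi, \emph{Homotopical stability of pseudo-Anosov diffeomorphisms}, Ergodic Theory Dynam. Systems 10 (1990), 287--294.

\bibitem[FHT17]{FHT17} E. de Faria, P. Hazard and C. Tresser, \emph{Genericity of infinite entropy for maps with low regularity}, arXiv:1709.02431.

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979). Expos\'e 10 is by A. Fathi and M. Shub.

\bibitem[Fra70]{Fra70} J. Franks, \emph{Anosov diffeomorphisms}, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[GT26]{GT26} A. Garc\'ia-Sassi and F. Tal, \emph{Essential factors for surface homeomorphisms}, arXiv:2610.16743.

\bibitem[Han88]{Han88} M. Handel, \emph{Entropy and semi-conjugacy in dimension two}, Ergodic Theory Dynam. Systems 8 (1988), 585--596.

\bibitem[Mil24]{Mil24} E. Militon, \emph{Generalized foliations for homeomorphisms isotopic to a pseudo-Anosov homeomorphism}, preprint, 2024.

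\bibitem[Ree81]{Ree81} M. Rees, \emph{A minimal positive entropy homeomorphism of the $2$-torus}, J. London Math. Soc. 23 (1981), 537--550.

\bibitem[Rue78]{Rue78} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

\bibitem[Wal82]{Wal82} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
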